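\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lemm}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newtheorem{rem}[df]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\qi}[1]{\{#1\}}
\newcommand{\kb}[1]{\langle #1\rangle}
\newcommand{\WRT}{\mathrm{WRT}}
\newcommand{\bch}{\mathrm{bch}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
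\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Tay}{Tay}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[The Torelli group and the Habiro ring]
{The Torelli group and the Kauffman bracket skein algebra over the Habiro ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We embed the Torelli group of any compact connected oriented surface, closed or not, into a completion of the Kauffman bracket skein algebra defined over the Habiro ring. The Taylor expansion of this embedding at $A=-1$ is the exponential of Tsuji's embedding, and its values at roots of unity are the Witten--Reshetikhin--Turaev representations.
\end{abstract}

\maketitle

\section{Introduction}

Kawazumi and Kuno \cite{KK} and Massuyeau and Turaev \cite{MT} expressed the logarithm of a Dehn twist as an element of the completed Goldman Lie algebra. Tsuji \cite{T1} found the counterpart of their formula in the completed Kauffman bracket skein algebra $\hS(\Sigma)$. With $h=-A+A^{-1}$, the logarithm of the twist $t_c$ is represented by
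\[
L(c)=\frac{h}{4\log(-A)}\bigl(\arccosh(-c/2)\bigr)^2-h\log(-A).
\]
For a surface of genus $g>1$ with one boundary component, he proved in \cite[Theorem 3.13]{T3} that $t_{c_1}t_{c_2}^{-1}\mapsto L(c_1)-L(c_2)$ defines an embedding of the Torelli group
\[
\zeta:\cI(\Sigma_{g,1})\to(F^3\hS(\Sigma_{g,1}),\bch).
\]
There are versions for planar surfaces \cite{T2} and for the HOMFLY-PT skein algebra \cite{T5}, and a HOMFLY-PT invariant of homology cylinders is announced in \cite{KT}. Like the LMO functor \cite{CHM}, these are expansions with rational coefficients at a single value of the quantum parameter.

More is known for integral homology spheres. Put $R=\Z[A^{\pm1}]$, $v=A^2$, $\qi n=v^n-v^{-n}$ and $\qi n!=\qi1\cdots\qi n$. Habiro \cite{H3} constructed an invariant in the ring
\[
\hR=\varprojlim R/\qi n!R
\]
whose Taylor series is the Ohtsuki series and whose values at roots of unity are the Witten--Reshetikhin--Turaev (WRT) invariants. It has been extended to links in homology spheres \cite{BBL,GL}. Habiro also proposed a functorial extension to a category of cobordisms containing $\cI(\Sigma_{g,1})$, see \cite[\S14.5]{H2}, and Masbaum has announced in lectures an Ohtsuki-type expansion of the $SO(3)$ representations of the Torelli group, based on \cite{GM}. Our purpose is to lift $\zeta$ to the Habiro ring, and to remove the hypotheses on the surface.

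Let $\Sigma$ be any compact connected oriented surface. In place of $L(c_1)-L(c_2)$ we use the polynomials $B_0=1$ and, for $k\geq1$,
\begin{equation}\label{eq:B}
B_k(c_1,c_2)=\frac{(c_1-c_2)(v^kc_1-v^{-k}c_2)}{\qi{2k}!}
\prod_{i=1}^{k-1}\bigl((c_1-c_2)^2-\qi i^2c_1c_2+\qi{2i}^2\bigr).
\end{equation}
We adjoin these elements to the skein algebra over $R$, for pairs of curves that bound a surface, and complete the result to an $\hR$-algebra $\hL(\Sigma)$. The main theorem (Theorem \ref{thm:main}) states that there is an embedding
\[
Z:\cI(\Sigma)\to\hL(\Sigma)^\times,\qquad
Z(t_{c_1}t_{c_2}^{-1})=\sum_{k\geq0}B_k(c_1,c_2),
\]
which satisfies $Z(\psi)xZ(\psi)^{-1}=\psi(x)$ and extends to the monoid of homology cylinders. It has the following properties.

\begin{itemize}
\item If $\Sigma$ is closed, then $\hL(\Sigma)$ acts on the $SU(2)$ and $SO(3)$ TQFT spaces of every level, and $Z(\psi)$ acts by the WRT representation of $\psi$ (Theorem \ref{thm:roots}).
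\item If $\partial\Sigma\neq\emptyset$, then Taylor expansion at $A=-1$ is injective on $\hL(\Sigma)$, and in positive genus it sends $Z(\psi)$ to $\exp(\zeta(\psi)/h)$ (Theorem \ref{thm:taylor}). It follows that $\zeta$ exists and is injective for every surface of positive genus, including closed ones (Corollary \ref{cor:zeta}). It also follows that Tsuji's invariant of homology spheres is the Ohtsuki series, as he expected in \cite{T4} (Corollary \ref{cor:ohtsuki}).
\item The group cannot be enlarged. For $g>1$, a mapping class of $\Sigma_{g,1}$ acts on $\hL(\Sigma_{g,1})$ by an inner automorphism only if it lies in the Torelli group (Corollary \ref{cor:inner}).
\end{itemize}

The main step is a divisibility theorem for the Kauffman brackets of the $B_k$ (Theorem \ref{thm:int}). Its models are Habiro's twist element and his theorem on algebraically split links \cite[Theorem 8.2]{H3}. That theorem does not apply here, because the curves of bounding pairs can have arbitrary linking numbers in $S^3$. We work at one root of unity at a time, using formulas of De Concini and Kac \cite{DK}. The device of taking square roots of the denominators of divided powers is due to Habiro and L\^e \cite{HL}, and the comparison at large primes in Proposition \ref{prop:surgery} goes back to Ohtsuki \cite{O}. No presentation of the Torelli group is used.

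Section 2 collects the known results that we need. Section 3 proves the divisibility theorem. Section 4 constructs $Z$ and its specializations.

\begin{rem}
We construct the Taylor homomorphism on the whole algebra $\hL(\Sigma)$ only when $\partial\Sigma\neq\emptyset$, and we determine the inner mapping classes only for $\Sigma_{g,1}$. We do not claim that $Z$ is injective on homology cylinders.
\end{rem}

\tableofcontents

\section{Definitions and review}

\subsection{Kauffman bracket skein algebras}

Let $I=[0,1]$, and let $\cS(\Sigma)$ be the Kauffman bracket skein algebra of $\Sigma\times I$ over $\Q[A^{\pm1}]$, in which $xy$ is $x$ placed above $y$. It is a free module. The bracket of a framed link $y\subset S^3$ is written $\kb y$, with $\kb\emptyset=1$. To color a component by a polynomial in $c$ means to replace $c^i$ by $i$ parallel copies and extend linearly. Put
\[
\lambda_m=-v^m-v^{-m},\qquad \mu_m=(-A)^{m^2-1}.
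\]
Over $\Q(A)$, a bunch of $l$ parallel strands splits into Jones--Wenzl colors $m-1\equiv l \pmod 2$. On the color $m-1$, an encircling curve acts by $\lambda_m$ and a positive full twist acts by $\mu_m$. The Chebyshev polynomials are defined by $T_n(u+u^{-1})=u^n+u^{-n}$. Dehn twists are right-handed, and embeddings of $3$-manifolds preserve orientations.

\subsection{Filtration and completion}\label{sub:filt}

Suppose $\partial\Sigma\neq\emptyset$, so that $\pi_1(\Sigma)$ is free, say of rank $n$. Setting $A=-1$ gives an isomorphism
\[
\cS(\Sigma)/(A+1)\cong\Q[SL_2^n]^{SL_2},\qquad x\mapsto\bar x,
\]
under which a knot $\gamma$ becomes $-\tr\gamma$ \cite{Bu,PS}. Let $\epsilon(x)$ be the value of $\bar x$ at the trivial representation. Tsuji's filtration \cite{T2} consists of the ideals $F^0=\cS(\Sigma)$, $F^1=F^2=\ker\epsilon$, $F^3$, and $F^d=F^2F^{d-2}$ for $d\geq4$. The ideal $F^3$ is spanned by $F^4$ and certain lifts of the functions $\tr((a-1)(b-1)(c-1))$, where $a,b,c\in\pi_1(\Sigma)$. The completion $\hS(\Sigma)$ is the $\ker\epsilon$-adic one, which makes sense for closed surfaces too. We need three facts.

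\begin{itemize}
\item[(F1)] We have $F^iF^j\subset F^{i+j}$ and $[F^i,F^j]\subset F^{i+j-2}$, where $[x,y]=(xy-yx)/h$ \cite{T2}. Hence $F^3\hS(\Sigma)$ is a group under the Baker--Campbell--Hausdorff series $\bch$.
\item[(F2)] If $c_1\cup c_2$ bounds a subsurface of $\Sigma$, then $c_1-c_2\in F^3$. This is the computation in \cite[Lemma 3.2]{T3}, which does not use that $\partial\Sigma$ is connected.
\item[(F3)] If $x\in F^d$, $\iota:\Sigma\times I\to S^3$ is an embedding and $y$ is a link in its complement, then $\kb{\iota(x)\cup y}$ vanishes at $A=-1$ to order at least $d/2$. For $y=\emptyset$ see \cite[Proposition 3.1]{T4}. The general case follows by joining the framing annuli of $y$ to $\Sigma$ with bands.
\end{itemize}

\subsection{Torelli groups and homology cylinders}

A \emph{BP surface} in a $3$-manifold is an embedded compact connected oriented surface $P$ with two boundary components $\partial_1P$ and $\partial_2P$, which we frame by $P$. For a polynomial $p(c_1,c_2)$, let $P(p)$ be the combination of links in which $c_i$ stands for $\partial_iP$. \emph{Surgery along $P$} means $(-1)$-surgery on $\partial_1P$ and $(+1)$-surgery on $\partial_2P$. For a subsurface of $\Sigma\times\{\frac12\}$ with boundary $c_1\cup c_2$, it produces the mapping cylinder of $t_{c_1}t_{c_2}^{-1}$. We call this class a \emph{BP map}. One of the curves may bound a disc, so twists along curves bounding a subsurface are included.

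A \emph{homology cylinder} over $\Sigma$ is a cobordism with the homology type of $\Sigma\times I$ relative to its parametrized boundary. Equivalently, it is obtained from $\Sigma\times I$ by $Y_1$-surgeries \cite[Proposition 3.6]{Ma}. A $Y_1$-surgery is a regluing along a surface of genus $3$ by an element of its Torelli group, and such an element is a product of BP maps \cite{J}. Thus \emph{every homology cylinder is obtained from $\Sigma\times I$ by surgery along disjoint BP surfaces}.

The Torelli group $\cI(\Sigma)$ consists of the mapping classes whose mapping cylinders are homology cylinders. These are the classes acting trivially on $H_1(\Sigma,*;\Z)$, where $*$ has one point on each boundary component. If $\Sigma$ has positive genus, $\cI(\Sigma)$ is generated by BP maps \cite{Pu}.

\subsection{The Habiro ring and WRT invariants}\label{sub:wrt}

Elements of $\hR$ can be evaluated at all roots of unity, and the Taylor map $\hR\to\Z[[A+1]]$ is injective \cite{H1}. In particular $\hR$ is a domain.

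Let $\xi$ be a primitive $2p$-th root of unity, $p\geq3$. Let $\WRT_\xi(M,y)$ be the invariant of \cite{BHMV1,BHMV2} at $A=\xi$, normalized to equal $\kb y$ for $M=S^3$. It is the $SU(2)$ invariant for even $p$ and the $SO(3)$ invariant for odd $p$. Let $\Omega_\pm\in\C[c]$ be the Kirby color with framing changed by $\mp1$, divided by its value on the unknot. For odd $p$ we use two facts from \cite{BHMV1}, both at $A=\xi$.
\begin{itemize}
\item[(W1)] We have $\Omega_\pm(\lambda_m)=\mu_m^{\pm1}$ for odd $m$ with $0<m<p$.
\item[(W2)] A link has bracket zero if one component is colored by a polynomial vanishing at all these $\lambda_m$.
\end{itemize}

Let $M$ be obtained from $S^3$ by surgery along disjoint BP surfaces $P_1,\dots,P_r$. In the basis given by the $\partial P_i$ and the $\partial_1P_i$, the linking matrix has block form $\left(\begin{smallmatrix}0&-1\\-1&*\end{smallmatrix}\right)$. So $M$ is an integral homology sphere and the signature is zero. Consequently, for a link $y$ disjoint from the $P_i$,
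\begin{equation}\label{eq:wrt}
\WRT_\xi(M,y)=\Bigl\langle y\cup\bigcup_iP_i\bigl(\Omega_+(c_1)\Omega_-(c_2)\bigr)\Bigr\rangle\Big|_{A=\xi}.
\end{equation}

\begin{thm}[{\cite{H3}, \cite{BBL}, \cite[\S\S2.3, 3.1]{GL}}]\label{thm:J}
For a framed link $y$ in an integral homology sphere $M$, there is an invariant $J(M,y)\in\hR$ whose value at every $\xi$ as above is $\WRT_\xi(M,y)$. The Taylor series of $J(M,\emptyset)$ is the Ohtsuki series in the variable $q=A^4$.
\end{thm}

For closed $\Sigma$, choose a Heegaard decomposition $S^3=H_+\cup(\Sigma\times I)\cup H_-$. The TQFT space $V_\xi(\Sigma)$ is the skein module of $H_-$ at $A=\xi$, modulo the kernel of its pairing with that of $H_+$. Links in $\Sigma\times I$ act on it by stacking. A homology cylinder $M$ acts by the operator $\rho_\xi(M)$ with matrix coefficients
\[
\WRT_\xi(H_+\cup M\cup H_-,\;y_+\cup y_-),\qquad y_\pm\subset H_\pm.
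\]
On $\cI(\Sigma)$ this is a linear lift of the WRT representation. By asymptotic faithfulness \cite{An,FWW}, only the identity of $\cI(\Sigma)$ lies in the kernel of every $\rho_\xi$.

\section{Bounding pairs and integrality}

This section is devoted to the following theorem.

\begin{thm}\label{thm:int}
Let $P_1,\dots,P_r\subset S^3$ be disjoint BP surfaces, and let $y$ be a framed link disjoint from them. Then
\[
\kb{y\cup P_1(B_{k_1})\cup\dots\cup P_r(B_{k_r})}\in R.
\]
For each $n$ there is an integer $k(n)$, depending only on $n$, such that this bracket lies in $\qi n!R$ whenever some $k_i\geq k(n)$.
\end{thm}

\subsection{The polynomials $B_k$}\label{sub:B}

A \emph{node} is a point $(c_1,c_2)=(\lambda_m,\lambda_n)$ with $m\equiv n\pmod2$. We write $m=a+b$ and $n=a-b$. Put $x_i=-c_i$ and $x_1=u+u^{-1}$. Then \eqref{eq:B} becomes
\begin{equation}\label{eq:factor}
\qi{2k}!\,B_k=(v^kx_1-v^{-k}x_2)\prod_{|i|<k}\ell_i,\qquad
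\ell_i=v^{2i}u+v^{-2i}u^{-1}-x_2.
\end{equation}
At a node, taking $u=v^m$, we have $\ell_i=\qi{a+i}\qi{b+i}$.

\begin{lemm}\label{lem:interp}
At every node, $B_k\in\qi{2k-1}!R$ for $k\geq1$, almost all $B_k$ vanish, and $\sum_kB_k=\mu_m/\mu_n$.
\end{lemm}

\begin{proof}
List the integers as $n_0,n_1,n_2,\ldots=0,1,-1,2,-2,\ldots$, and put
\[
\pi_0=1,\qquad \pi_{2k-1}(a)=v^a\prod_{|i|<k}\qi{a+i},\qquad
\pi_{2k}(a)=v^{-k}\prod_{-k\leq i<k}\qi{a+i}.
\]
The function $\pi_j(a)$ is $v^{2n_ja}$ plus a combination of the $v^{2n_ia}$ with $i<j$, and it vanishes at $a=n_i$ for $i<j$. Let $G=(v^{2n_in_j})$, and let $M$ be the lower unitriangular matrix of coefficients of the $\pi_j$. Then $MG=(\pi_i(n_j))$ is upper triangular. So the symmetric matrix $MGM^T$ is diagonal, with entries $\pi_j(n_j)\neq0$. The identity $G=(MG)^T(MGM^T)^{-1}MG$ reads
\[
\mu_m/\mu_n=v^{2ab}=\sum_j\pi_j(a)\pi_j(b)/\pi_j(n_j).
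\]
Now $\pi_{2k-1}(k)=v^k\qi{2k-1}!$ and $\pi_{2k}(-k)=v^{-k}\qi{2k}!$, and at the node
\[
v^kx_1-v^{-k}x_2=v^{a+b-k}\qi{2k}+v^{-k}\qi{a-k}\qi{b-k}.
\]
By \eqref{eq:factor}, the terms $j=2k-1$ and $j=2k$ add up to $B_k$. The divisibility holds because $\pi_j(a)\in\qi j!R$.
\end{proof}

In the rest of this section we fix an arbitrary root of unity $\xi$ and put $A=\xi\exp t$. Let $N$ be the order of $\xi^4$, let $N'$ be the order of $\xi^2$, and let $\eta=\xi^{2N}=\pm1$. In $\C[[t]]$, the element $\qi n!$ is a unit times $t^{\lfloor n/N\rfloor}$. We also have
\begin{equation}\label{eq:cheb}
\prod_{i=1}^N(x-\xi^{4i}u-\xi^{-4i}u^{-1})=T_N(x)-u^N-u^{-N}.
\end{equation}
Put $D=(T_N(x_1)-T_N(x_2))/t$. At a node,
\begin{equation}\label{eq:D}
D=4N^2\eta^m(m^2-n^2)\,t+O(t^2).
\end{equation}
Let $\cC$ be the algebra of those elements of $\C[[t]][c_1,c_2,D]$ which are \emph{even}, that is, invariant under $(c_1,c_2)\mapsto(-c_1,-c_2)$. It is finitely generated over $\C[[t]]$, hence Noetherian. Let $\fn\subset\cC$ be the ideal of elements whose values at all nodes are divisible by $t$.

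\begin{lemm}\label{lem:small}
For $k\geq1$ we have $B_k\in\fn^{\lfloor(k-1)/N\rfloor}$, where $\fn^0=\cC$.
\end{lemm}

\begin{proof}
The ring $\cC'=\C[[t]][u^{\pm1},c_2,D]$ is free over $\C[[t]][c_1,c_2,D]$ with basis $1,u$. So an even polynomial in $c_1,c_2$ which lies in $\cC'$ lies in $\cC$. By \eqref{eq:cheb}, a product of $N$ consecutive $\ell_i$ lies in $t\cC'$.

Write $k=k'+jN$ with $1\leq k'\leq N$. Group the factors $\ell_i\ell_{-i}$ with $k'\leq i<k$ into $j$ blocks of $N$ consecutive ones. Each block lies in $t^2\cC$, and its values at nodes are divisible by $t^4$. Hence it lies in $t^2\fn$.

The remaining part of \eqref{eq:factor} is $v^{-k}(v^{2k}x_1-x_2)\prod_{|i|<k'}\ell_i$. It lies in $t^{\lfloor2k'/N\rfloor}\cC$. This is clear if $N\nmid2k'$, and if $N\mid2k'$ it follows from $v^{2k}x_1-x_2\equiv\ell_{k'}\pmod t$. Finally, $\qi{2k}!$ has order $2j+\lfloor2k'/N\rfloor$.
\end{proof}

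\subsection{Admissible modules}

Let $\tau^2=t$ and $\cO=\C[[\tau]]$. Let $U$ be the Hopf algebra over $\cO$ with generators $e,f,K^{\pm1}$ and
\begin{gather*}
KeK^{-1}=v^2e,\qquad KfK^{-1}=v^{-2}f,\qquad ef-fe=\qi1(K-K^{-1}),\\
\Delta K=K\otimes K,\qquad \Delta e=e\otimes1+K\otimes e,\qquad
\Delta f=f\otimes K^{-1}+1\otimes f.
\end{gather*}
Let $V_m$ be the irreducible module of dimension $m$ over $\C((\tau))$ with highest weight vector $w$, $Kw=v^{m-1}w$. Its \emph{Weyl lattice} is spanned by the vectors $f^iw/\qi i!$, and is preserved by all $e^i/\qi i!$ and $f^i/\qi i!$. The central element $C=fe+vK+v^{-1}K^{-1}$ acts on $V_m$ by $-\lambda_m$. Induction gives
\begin{equation}\label{eq:fe}
f^ne^n=\prod_{i=0}^{n-1}(C-v^{2i+1}K-v^{-2i-1}K^{-1}).
\end{equation}
By the $q$-binomial theorem, \eqref{eq:cheb} and \eqref{eq:fe}, we have modulo $t$
\begin{gather}
\Delta e^N\equiv e^N\otimes1+K^N\otimes e^N,\qquad
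\Delta f^N\equiv f^N\otimes K^{-N}+1\otimes f^N,\label{eq:cop}\\
T_N(C)\equiv f^Ne^N+\eta(K^N+K^{-N}).\label{eq:cas}
\end{gather}

\begin{df}
A $U\otimes U$-module $W$ without $\cO$-torsion is admissible if the elements $e^N,f^N,K^{N'}-1$ of the first factor map $W$ into $\tau W$, and the elements $e^N,f^N,K^N-1$ of the second factor map $W$ into $tW$.
\end{df}

For example, the Weyl lattice of $V_m\otimes V_l$ is admissible when $l$ is odd. We let $x_1$ and $x_2$ act on $W[\tau^{-1}]$ by $C\otimes1$ and $\Delta C$.

\begin{lemm}\label{lem:adm}
There is an integer $j_0\geq2$ such that $\cC W\subset W$ and $\fn^{j_0}W\subset\tau W$ for every admissible $W$.
\end{lemm}

\begin{proof}
Write $\mathsf e_i,\mathsf f_i,\mathsf k_i$ for $e^N,f^N,K^N$ in the $i$-th factor. By \eqref{eq:cop} and \eqref{eq:cas}, there is $D_0\in U\otimes U$ such that
\begin{align*}
t(D_0-D)={}&\mathsf f_1\mathsf e_1(\mathsf k_2^{-1}-1)
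+\mathsf f_1\mathsf k_1\mathsf k_2^{-1}\mathsf e_2
+\mathsf e_1\mathsf f_2+\mathsf k_1\mathsf f_2\mathsf e_2\\
&+\eta\,\mathsf k_1^{-1}\mathsf k_2^{-1}(\mathsf k_1^2\mathsf k_2-1)(\mathsf k_2-1).
\end{align*}
Every term on the right maps $W$ into $\tau^3W$. So $D$ preserves $W$ and acts on $W/\tau W$ as $D_0$. Therefore each $p\in\cC$ preserves $W$, and acts on $W/\tau W$ as some element $p_0$, independent of $W$, of the finite-dimensional algebra
\[
\mathfrak u=U/(\tau,e^N,f^N,K^{N'}-1)\otimes U/(\tau,e^N,f^N,K^N-1).
\]

A simple module over either factor of $\mathfrak u$ is generated by a vector $w$ with $ew=0$ and $Kw=\xi^{2(m-1)}w$ for some $m\geq1$. For the second factor we can take $m$ odd. The universal module generated by such a vector is spanned by the $f^iw$ with $i<N$, so its submodules form a chain and it has a unique simple quotient. Hence every simple $\mathfrak u$-module is a subquotient of the reduction of the Weyl lattice of some $V_m\otimes V_l$ with $l$ odd.

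The eigenvalues of $p$ on this tensor product are values of $p$ at nodes. If $p\in\fn$, then $p_0$ is thus nilpotent on every simple $\mathfrak u$-module, and so it is nilpotent in $\mathfrak u$. Since $\fn$ is a finitely generated ideal of a commutative ring, the lemma follows.
\end{proof}

\subsection{A lattice for the universal invariant}

Give $\mathbf U_n=\prod\End(V_{m_1}\otimes\dots\otimes V_{m_n})$ the product of the $\tau$-adic topologies. Traces, the antipode $S$ in any factor, and the multiplication of two factors are continuous. Let $H\in\mathbf U_1$ be the weight operator and put $\kappa=(-A)^H$, so that $\kappa^2=K$. The universal $R$-matrix is
\[
\cR=(-A)^{H\otimes H}\sum_{n\geq0}v^{n(n-1)/2}\,\frac{f^n\otimes e^n}{\qi n!}.
\]
Let $X\subset\mathbf U_1$ be the $\cO$-algebra generated by $e$, $f$, the $2N$-periodic complex functions of $H$, and the three \emph{small} generators
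\[
\tau H,\qquad e^N/\tau,\qquad f^N/\tau.
\]
Let $X_n$ be the closure of $X^{\otimes n}$ in $\mathbf U_n$. Since $K=\xi^{2H}\exp(2tH)$, the algebra $U$ maps into $X_1$, and
\begin{equation}\label{eq:first}
e^N,\ f^N,\ K^{N'}-1\in\tau X_1.
\end{equation}
By inspection of the generators, $X_n$ is preserved by $S$ and by conjugation by $\kappa$ in each factor.

The color $c$ corresponds to $-V_2$ in the representation ring. Hence the color $z=T_{2N}(c)-2$ corresponds to the trace
\[
\tr_z=\tr_{V_{2N+1}}-\tr_{V_{2N-1}}-2\tr_{V_1}.
\]

\begin{lemm}\label{lem:X}
\begin{enumerate}
\item For $\varepsilon,\varepsilon'\in\{0,1\}$, there is an element of $X_2(\kappa^{\varepsilon'}\otimes\kappa^{\varepsilon})$ which agrees with $\cR$ on all $V\otimes V'$ whose factors have weights of parities $\varepsilon$ and $\varepsilon'$. The same holds for $\cR^{-1}$.
\item In the adjoint action $a\triangleright x=\sum a_{(1)}xS(a_{(2)})$, the elements $e^N$, $f^N$ and $K^N-1$ map $X_1$ into $tX_1$.
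\item We have $\tr_{V_2}(X_1)\subset\cO$ and $\tr_z(X_1)\subset t\cO$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Each $f^n\otimes e^n/\qi n!$ lies in $X\otimes X$. Up to a unit of $\cO$, the factor $(-A)^{H\otimes H}$ is the product of
\[
(-\xi)^{(H-\varepsilon)\otimes(H-\varepsilon')},\qquad
\exp\bigl(\tau(H-\varepsilon)\otimes\tau(H-\varepsilon')\bigr),\qquad
\kappa^{\varepsilon'}\otimes\kappa^{\varepsilon}.
\]
The first is $2N$-periodic in each variable on weights of the given parities, and the second lies in $X_2$. For the inverse, use $\cR^{-1}=(S\otimes1)\cR$.

(2) Conjugation by $K^N$ multiplies a word in the generators by a power of $v^{2N}\equiv1\pmod t$. By \eqref{eq:cop} and the antipode axiom, we have modulo $tX_1$
\[
e^N\triangleright x\equiv e^Nx-xe^N,\qquad
f^N\triangleright x\equiv(f^Nx-xf^N)K^N.
\]
So it suffices to show that $e^N$ and $f^N$ commute with each generator modulo $tX_1$. We treat $e^N$, the other case being symmetric. It commutes with $e$, with $e^N/\tau$ and with the periodic functions. Its commutator with $\tau H$ is $-2Nt\cdot e^N/\tau$. For the last two generators we use the standard formula
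\[
e^af^b=\sum_i\frac{\qi a!\,\qi b!}{\qi{a-i}!\,\qi{b-i}!\,\qi i!}\,
f^{b-i}\Bigl(\prod_{l=0}^{i-1}\qi{H+2i-a-b-l}\Bigr)e^{a-i}.
\]
It gives $e^Nf-fe^N\in tX_1$. For $a=b=N$, the terms with $0<i<N$ lie in $t^2X_1$. The term $i=N$ is $\qi N!$ times a product which is congruent modulo $t$ to a multiple of $K^{2N}-1\in\tau X_1$. Hence $e^Nf^N-f^Ne^N\in\tau^3X_1$, as required.

(3) The generators preserve the Weyl lattices, and the small ones act on them as $\tau$ times integral operators. This proves the first claim, and the second for words with at least two small generators. By cyclicity, it remains to show that the series in $\C[[t]]$
\[
\tr_z(a),\qquad \tr_z(aH),\qquad \tr_z(ae^N/\qi N!),\qquad \tr_z(af^N/\qi N!)
\]
vanish at $t=0$ when $a$ is a word in $e$, $f$ and periodic functions.

At $t=0$ we have $e^N=f^N=0$, and $K$ is periodic. So we may take $a=f^ie^j\chi(H)$ with $i,j<N$ and $\chi$ periodic. The last two traces vanish for reasons of weight, and so do the first two unless $i=j$. At $t=0$, $C$ acts by the same scalar on $V_{2N+1}$, $V_{2N-1}$ and $V_1$. If $i=j$, then by \eqref{eq:fe} the element $a$ acts on all three by one periodic function $g(H)$. For any function $G$ we have $\tr_zG(H)=G(2N)+G(-2N)-2G(0)$, and this is zero for $G=g(H)$ and for $G=g(H)H$.
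\end{proof}

\subsection{Integrality of the bracket}

A \emph{marked link} is a framed link each of whose components is colored either by $c$ or by $z/t$.

\begin{prop}\label{prop:local}
Let $P_1,\dots,P_r\subset S^3$ be disjoint BP surfaces, and let $y$ be a marked link disjoint from them. If $p_i\in\fn^{j_0s_i}$ with $s_i\geq0$, then
\[
\kb{y\cup P_1(p_1)\cup\dots\cup P_r(p_r)}\in\tau^{s_1+\dots+s_r}\cO.
\]
\end{prop}

\begin{proof}
\emph{Step 1: standard position.} Take a horizontal disc $d_2$ containing two disjoint discs $d_1$ and $d_0$. Remove their interiors, and cap $\partial d_0$ with a surface above the plane which, together with $d_0$, bounds an unknotted handlebody $Q$. This gives a BP surface with boundary $\partial d_1\cup\partial d_2$. Assume first that the $P_i$ have this form and lie in disjoint balls.

The link $y$ meets each $d_2$ only in $d_1\cup d_0$, and every arc of $y\cap Q$ has both ends on $d_0$. Orient $y$. After an isotopy near $d_0$, we can choose a diagram in which the two ends of each such arc are adjacent, with the left one oriented downward.

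We compute the bracket by the universal invariant, with the conventions of \cite{H2,H3} and $q^{1/4}=-A$. One places the two legs of $\cR^{\pm1}$ at each crossing, applying $S$ on upward strands, and places $1$ or $K^{\pm1}$ at each extremum. One then multiplies these labels along the components and takes traces. An encircling curve acts by $-C$. So $P_i(p_i)$ amounts to inserting $p_i(-C\otimes1,-\Delta C)$, where the coproduct distributes the first tensor factor over the strands through $d_1$ and the second over the strands through $d_0$.

Cut $y$ into $n$ pieces. These are the arcs in the handlebodies $Q$, a short unlabeled arc at each point of the discs $d_1$, and further arcs covering the rest. By Lemma \ref{lem:X}(1), the products of the labels on the pieces, before the insertions, define an element of
\[
W=X_n\,(\kappa^{a_1}\otimes\dots\otimes\kappa^{a_n}).
\]
Here $a_l$ is the number of times the $l$-th piece crosses a strand colored by $c$, self-crossings being counted twice. Only its parity matters. Two closed plane curves meet an even number of times, so $a_l$ is even for an arc with adjacent ends, and the sum of the $a_l$ along each component is even.

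The insertion at $P_i$ is given by an action of $U\otimes U$ on $W$. The first factor acts through the coproduct on the short arcs at $d_1$, by $x\mapsto ax$ or $x\mapsto xS(a)$. The second acts through the coproduct on the arcs in $Q$, by the adjoint action. This action is admissible by \eqref{eq:first}, Lemma \ref{lem:X}(2) and \eqref{eq:cop}. By Lemma \ref{lem:adm}, the insertions yield an element of $\tau^{\sum s_i}W$. Multiplying along the components gives an element of $\tau^{\sum s_i}X_m$, where $m$ is the number of components. Lemma \ref{lem:X}(3) now gives the claim.

\emph{Step 2: approximation of twists.} We show that for each $n$ and each sign there is $g\in\C[[t]][c,z/t]$ with
\begin{equation}\label{eq:approx}
g(\lambda_m)\equiv\mu_m^{\pm1}\pmod{t^n}\qquad\text{for all odd }m.
\end{equation}
For odd $m$ we have $\mu_m=\xi^{m^2-1}\exp((m^2-1)t)$. If $m'$ is also odd and $\lambda_m\equiv\lambda_{m'}\pmod t$, then $\xi^{2(m-m')}=1$ or $\xi^{2(m+m')}=1$, and in both cases $\xi^{m^2}=\xi^{m'^2}$. By Hermite interpolation, some polynomial in $\C[c]$ therefore takes the values $\xi^{\pm(m^2-1)}$ modulo $t^n$.

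Next, $z(\lambda_m)=2\cosh(4Nmt)-2$, so $m^2t^2=\beta(z(\lambda_m))$ for a fixed series $\beta\in z\C[[z]]$. Thus $\exp(\pm(m^2-1)t)$ is the value at $\lambda_m$ of $\exp(\pm(\beta(z)/t-t))$, which is a power series in $t$ and $z/t$. We may truncate it, because $z(\lambda_m)/t$ is divisible by $t$. The product of the two approximations satisfies \eqref{eq:approx}.

\emph{Step 3: general position.} View each $P_i$ as a disc with bands. The surfaces are obtained from the standard position by isotopies, full twists of bands and crossing changes of bands. The last two are compositions of full twists along small discs meeting one or two bands, and we may choose each disc disjoint from $y$. We use induction on the number of these twists.

Since the $p_i$ are even, each of their monomials places an even number of strands in every band. Only odd $m$ therefore occur at the disc. By \eqref{eq:approx}, the twist is a $t$-adic limit of the operations of encircling the strands with a curve colored by $g$. Such a curve is a $\C[[t]]$-combination of marked links. The induction hypothesis applies to each of them, and $\tau^{\sum s_i}\cO$ is closed.
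\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
The bracket is an element of $R$ divided by $\prod\qi{2k_i}!$. Up to a unit, this denominator is a monic polynomial whose zeros are roots of unity. By Lemma \ref{lem:small} and Proposition \ref{prop:local}, the bracket has no pole at any root of unity, so it lies in $R$. The same results bound its order at $\xi$ from below by a function of $\xi$ and $\max k_i$ which tends to infinity with $\max k_i$. As $\qi n!$ has finitely many zeros, the second claim follows.
\end{proof}

\section{Torelli groups and quantum representations}

\subsection{The definition of $\hL(\Sigma)$}

A \emph{decorated link} is an expression $y\cup P_1(B_{k_1})\cup\dots\cup P_r(B_{k_r})$, where the framed link $y$ and the BP surfaces $P_i$ are mutually disjoint. Let $\Lambda(\Sigma)\subset\cS(\Sigma)\otimes\Q(A)$ be the $R$-span of the decorated links in $\Sigma\times I$. It is a subalgebra.

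A \emph{test} is a functional $\phi(x)=\kb{\iota(x)\cup y}$, where $\iota:\Sigma\times I\to S^3$ is an embedding and $y$ is a decorated link in its complement. The test is \emph{plain} if $y$ is an ordinary link. By Theorem \ref{thm:int}, tests map $\Lambda(\Sigma)$ into $R$.

\begin{df}
Let $I_n$ be the set of $x\in\Lambda(\Sigma)$ such that $\phi(x)\in\qi n!R$ for all tests $\phi$. We put $\hL(\Sigma)=\varprojlim\Lambda(\Sigma)/I_n$.
\end{df}

If $x'$ and $x''$ are decorated links and $\phi$ is a test, then $x\mapsto\phi(x'xx'')$ is a test. So $I_n$ is a two-sided ideal. It contains $\qi n!\Lambda(\Sigma)$ and is preserved by mapping classes. Hence $\hL(\Sigma)$ is an $\hR$-algebra with an action of the mapping class group, and tests extend to maps $\hL(\Sigma)\to\hR$.

\begin{lemm}\label{lem:sep}
Plain tests separate the elements of $\hL(\Sigma)$. In particular, $\hL(\Sigma)$ has no $R$-torsion.
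\end{lemm}

\begin{proof}
Tests separate elements by the definition of $I_n$. A nonzero multiple of any test is an $R$-combination of plain tests, and $\hR$ is a domain.
\end{proof}

\subsection{Well-definedness of $Z$}

\begin{prop}\label{prop:surgery}
Let $M$ be obtained from $S^3$ by surgery along disjoint BP surfaces $P_1,\dots,P_r$, and let $y$ be a framed link disjoint from them. Then, in $\hR$,
\[
\sum_{k_1,\dots,k_r\geq0}\kb{y\cup P_1(B_{k_1})\cup\dots\cup P_r(B_{k_r})}=J(M,y).
\]
\end{prop}

\begin{proof}
The sum converges by Theorem \ref{thm:int}. Let $\delta$ be the difference of the two sides. Fix $n$, take an odd prime $p>\max(n,2k(n))$, and let $\xi$ be a primitive $2p$-th root of unity.

The polynomial $\sum_{2k<p}B_k$ has no pole at $A=\xi$. By Lemma \ref{lem:interp}, its value there at $(\lambda_m,\lambda_{m'})$ is $\mu_m/\mu_{m'}$ for odd $m$ and $m'$. By (W1), it differs from $\Omega_+(c_1)\Omega_-(c_2)$ by an element of the ideal $(g(c_1),g(c_2))$, where $g$ is the product of the $c-\lambda_m$ over odd $m$ with $0<m<p$. By (W2) and \eqref{eq:wrt}, the terms with all $2k_i<p$ thus add up to $\WRT_\xi(M,y)$ at $A=\xi$. All other terms are divisible by $\qi n!$. By Theorem \ref{thm:J}, the image of $\delta$ in
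\[
\Z[\xi]/(\xi+1)^n=\mathbb F_p[A]/(A+1)^n
\]
is zero. So the first $n$ Taylor coefficients of $\delta$ are divisible by all large primes, and they vanish. Since $n$ is arbitrary, $\delta=0$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\Sigma$ be any compact connected oriented surface. For a homology cylinder $M$ obtained by surgery along disjoint BP surfaces $P_1,\dots,P_r\subset\Sigma\times I$, put
\[
Z(M)=\sum_{k_1,\dots,k_r\geq0}P_1(B_{k_1})\cup\dots\cup P_r(B_{k_r})\in\hL(\Sigma).
\]
Then $Z$ is a well-defined homomorphism of monoids. Its restriction $\cI(\Sigma)\to\hL(\Sigma)^\times$ is injective, and $Z(\psi)xZ(\psi)^{-1}=\psi(x)$ for all $\psi\in\cI(\Sigma)$ and $x\in\hL(\Sigma)$.
\end{thm}

\begin{proof}
The series converges by Theorem \ref{thm:int}. For a plain test $\phi$ given by $(\iota,y)$, let $M_\iota$ be $S^3$ with $\iota(\Sigma\times I)$ replaced by $M$. Proposition \ref{prop:surgery} gives
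\begin{equation}\label{eq:char}
\phi(Z(M))=J(M_\iota,y).
\end{equation}
By Lemma \ref{lem:sep}, $Z(M)$ depends only on $M$. Stacking the surgery presentations shows that $Z$ is multiplicative.

In the mapping cylinder of $\psi$, a link $x$ at the bottom is isotopic to $\psi(x)$ at the top. So $Z(\psi)x$ and $\psi(x)Z(\psi)$ agree under all plain tests. The equality extends to $\Lambda(\Sigma)$ because there is no torsion, and to $\hL(\Sigma)$ by continuity.

Suppose $Z(\psi)=1$. If $\Sigma$ is closed, \eqref{eq:char} and Theorem \ref{thm:J} show that $\rho_\xi(\psi)$ is the identity for all $\xi$, so $\psi=1$. Otherwise, glue a one-holed torus to each boundary component to obtain a closed surface $\Sigma'$. The map $\cI(\Sigma)\to\cI(\Sigma')$ is injective \cite[Theorem 3.18]{FM}. Tests of $\Sigma'$ restrict to tests of $\Sigma$, so $Z(\psi)=1$ in $\hL(\Sigma')$ as well, and again $\psi=1$.
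\end{proof}

\subsection{Roots of unity and $Z$}

Let $\xi$ be as in subsection \ref{sub:wrt}, and use the notation of Section 3 for this $\xi$. Let $\cC_0$ be the even part of $\C[[t]][c_1,c_2]$. Let $\Theta$ be a partial sum of $\sum B_k$ such that all omitted terms lie in $\fn^{j_0}$.

\begin{lemm}\label{lem:dense}
We have $\cC=\cC_0[\Theta]+\fn^{j_0}$.
\end{lemm}

\begin{proof}
A subalgebra which surjects onto $\cC/\fn^2$ surjects onto every $\cC/\fn^j$, so we work modulo $\fn^2$. Put $E=T_N(x_1)D\in\fn$. We have $T_N(x_1)^2-4\in\fn$. So for $g\in\C[[t]][c_1,c_2]$ and $i\geq1$, an even element $gD^i$ is congruent to $4^{-i}gT_N(x_1)^iE^i$. Hence $\cC=\cC_0+\cC_0E+\fn^2$.

Write $\Theta\equiv g_0+g_1E$ with $g_0,g_1\in\cC_0$. Evaluate at the nodes with $(m,n)$ in a fixed class modulo $4N$, and compare the coefficients of $t$. For $\Theta$ we get a nonzero multiple of $m^2-n^2$, by Lemma \ref{lem:interp}. For $g_0$ we get an affine function of $(m,n)$. So $g_1$ is nonzero modulo $t$ at every node. Now $\cC/\fn$ is a finite-dimensional algebra of functions on the nodes, and it is the image of $\cC_0$. Thus $g_1$ has an inverse $g_2\in\cC_0$ modulo $\fn$, and $E\equiv g_2(\Theta-g_0)$ modulo $\fn^2$.
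\end{proof}

\begin{thm}\label{thm:roots}
Let $\Sigma$ be closed, and let $\xi$ be a primitive $2p$-th root of unity, $p\geq3$. The action of links on $V_\xi(\Sigma)$ extends to a ring homomorphism
\[
\ev_\xi:\hL(\Sigma)\to\End V_\xi(\Sigma),
\]
and $\ev_\xi(Z(M))=\rho_\xi(M)$ for every homology cylinder $M$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:dense}, $B_k\equiv g_k(\Theta)$ modulo $\fn^{j_0}$ for a polynomial $g_k$ with coefficients in $\cC_0$. Put
\[
b_k=g_k\bigl(\Omega_+(c_1)\Omega_-(c_2)\bigr)\big|_{t=0}\in\C[c_1,c_2].
\]
We claim that the bracket at $A=\xi$ of a decorated link in $S^3$ is unchanged when all the $B_k$ are replaced by $b_k$. By Proposition \ref{prop:local}, we may first replace them by $g_k(\Theta)$. A monomial $c_1^ac_2^b\Theta^l$ on $P$ is an ordinary link together with $l$ parallel copies of $P$, each carrying $\Theta$. By Proposition \ref{prop:local} again, we may replace each $\Theta$ by the full series $\sum B_k$. By Proposition \ref{prop:surgery}, Theorem \ref{thm:J} and \eqref{eq:wrt}, we may then replace all these series by $\Omega_+(c_1)\Omega_-(c_2)$. This proves the claim.

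Let $x$ be a decorated link in $\Sigma\times I$, and let $x^\flat$ be the combination of ordinary links obtained by this replacement. The values at $\xi$ of the brackets $\kb{y_+\cup x\cup y_-}$ are the matrix coefficients of $x^\flat$. These values are linear in $x\in\Lambda(\Sigma)$, so they define a linear map $\ev_\xi$ on $\Lambda(\Sigma)$. It is multiplicative because $(xx')^\flat=x^\flat x'^\flat$. It vanishes on $I_N$, so it extends to $\hL(\Sigma)$. The last assertion follows from \eqref{eq:char}.
\end{proof}

\subsection{Taylor expansion and $\zeta$}

Suppose $\partial\Sigma\neq\emptyset$. We localize $\cS(\Sigma)$ and its filtration at the prime $(A+1)$ of $\Q[A^{\pm1}]$, and call the result $\cS$. The quotients by the $F^d$ are unchanged, and $\cS[h^{-1}]=\cS(\Sigma)\otimes\Q(A)$. We write $\ord$ for the order at $A=-1$.

Let $O^d$ be the ideal of invariant functions vanishing to order at least $d$ at the trivial representation. Leading forms of such functions lie in $\Q[\mathfrak{sl}_2^n]^{SL_2}$. By Weyl's theorem \cite{W}, this ring is generated by the $\tr(u_iu_j)$ and the $\tr(u_iu_ju_k)$, and its even part is generated by the former. The description of $F^d$ in subsection \ref{sub:filt} therefore gives $O^d=\overline{F^d}+O^{d+1}$. The ring $\bigoplus O^d$ is finitely generated by Hilbert's theorem, so $O^m\subset(O^1)^d\subset\overline{F^d}$ for large $m$. Hence $\overline{F^d}=O^d$.

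Call $x\in F^d$ \emph{exact of degree $d$} if $\bar x\notin O^{d+1}$. Products of exact elements are exact.

\begin{lemm}\label{lem:detect}
An element $x\in\cS$ lies in $F^d\setminus F^{d+1}$ if and only if $x\equiv h^jx'$ modulo $F^{d+1}$ for some $j\geq0$ and some $x'$ which is exact of degree $d-2j$. In that case, some plain test satisfies $\ord\phi(x)\leq(d+3)/2$.
\end{lemm}

\begin{proof}
First let $x'$ be exact of even degree $2k$. The natural pairing between invariant polynomials and invariant differential operators with constant coefficients is perfect in each degree. So some operator $\prod_{l=1}^k\tr(\partial_{i_l}\partial_{j_l})$ is nonzero on the leading form of $\bar x'$.

View $\Sigma$ as a disc with $n$ bands. Embed it in $S^3$ with $k$ distinguished crossings, the $l$-th being between the bands $i_l$ and $j_l$. Consider the alternating sum of $\kb{\iota(x')}$ over the $2^k$ embeddings obtained by changing these crossings. Modulo $h$ we have $\cR\equiv1$ and $K\equiv1$, and $(\cR-\cR_{21}^{-1})/h$ is a nonzero multiple of the Casimir tensor of $\mathfrak{sl}_2$. So the sum is divisible by $h^k$. Up to a nonzero factor, its coefficient of $h^k$ is obtained by inserting, at each distinguished crossing, the Casimir tensor on one strand of each band in all possible ways. These insertions differentiate $\bar x'$ with respect to the holonomies along the bands. As $\bar x'$ vanishes to order $2k$, the result is the chosen operator applied to the leading form. It is nonzero, so by (F3) some $\iota$ has $\ord\kb{\iota(x')}=k$.

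Now let $x\equiv h^jx'$ as in the statement. If $d$ is even, put $u=1$ and $d'=d$. If $d$ is odd, then $n\geq3$, and we take $u$ exact of degree $3$ and put $d'=d+3$. Applying the above to $x'u$ and using (F3), we find $\iota$ with $\ord\kb{\iota(xu)}=d'/2$. By (F3), $x\notin F^{d+1}$. Expanding $u$ into links gives the required test.

Conversely, let $x\in F^d\setminus F^{d+1}$. For each $i$, lift a basis of $O^i/O^{i+1}$ to elements $b\in F^i$, and give $h^jb$ the weight $2j+i$. Modulo $F^{d+1}$, $x$ is a $\Q$-combination of the $h^jb$ of weight at most $d$. Let $d_0$ be the least weight that occurs, and let $j$ be the least exponent among the terms of that weight. Then $x\equiv h^jx'$ modulo $F^{d_0+1}$ with $x'$ exact of degree $d_0-2j$. By the previous paragraph $x\notin F^{d_0+1}$, so $d_0=d$.
\end{proof}

By the lemma, $\deg x=\sup\{d\mid x\in F^d\}$ is additive on products. It therefore extends to $\cS[h^{-1}]$. Put $G^d=\{x\in\cS[h^{-1}]\mid\deg x\geq d\}$ and
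\[
\cA(\Sigma)=\varprojlim G^0/G^d.
\]
This algebra contains $\hS(\Sigma)$, and $x\mapsto\exp(x/h)$ embeds $(F^3\hS(\Sigma),\bch)$ into its group of units.

\begin{thm}\label{thm:taylor}
If $\partial\Sigma\neq\emptyset$, the inclusion $\Lambda(\Sigma)\subset\cS[h^{-1}]$ induces an injective ring homomorphism $\Tay:\hL(\Sigma)\to\cA(\Sigma)$. For every BP map,
\[
\Tay Z(t_{c_1}t_{c_2}^{-1})=\exp\frac{L(c_1)-L(c_2)}{h}.
\]
\end{thm}

\begin{proof}
By (F3) and Lemma \ref{lem:detect}, every $x\in\cS[h^{-1}]$ satisfies
\[
\deg x\leq2\min_{\phi\ \mathrm{plain}}\ord\phi(x)\leq\deg x+3.
\]
Thus $\deg\geq-3$ on $\Lambda(\Sigma)$, and taking powers shows that $\Lambda(\Sigma)\subset G^0$. Also $I_n\subset G^{2n-3}$, so $\Tay$ is defined. Plain tests extend to maps $\cA(\Sigma)\to\Q[[A+1]]$, and $\phi(\Tay x)$ is the Taylor series of $\phi(x)$. Injectivity follows from Lemma \ref{lem:sep} and the injectivity of $\hR\to\Z[[A+1]]$.

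Put $\alpha=c_1+2$ and $\delta=(c_1-c_2)/h$. By (F2), substitution defines a continuous homomorphism $\Q[[h,\alpha,\delta]]\to\cA(\Sigma)$. By \eqref{eq:B}, $B_k$ lies in the $k$-th power of the maximal ideal of $\Q[[h,\alpha,\delta]]$, and $(L(c_1)-L(c_2))/h$ is a multiple of $\delta$. So both sides of the formula come from this power series ring.

They agree at every node, by Lemma \ref{lem:interp} and because $\exp(L(\lambda_m)/h)=\mu_m$. At a node, $\alpha=-m^2h^2+O(h^3)$ and $\delta=(n^2-m^2)h+O(h^2)$. Give $h,\alpha,\delta$ the weights $1,2,1$. The part of lowest weight of a nonzero series then yields a nonzero polynomial in $m$ and $n$, so the series cannot vanish at all nodes. Hence the two sides are equal.
\end{proof}

\begin{cor}\label{cor:zeta}
Let $\Sigma$ have positive genus and any number of boundary components, possibly zero. Then $t_{c_1}t_{c_2}^{-1}\mapsto L(c_1)-L(c_2)$ defines an injective homomorphism $\zeta:\cI(\Sigma)\to(F^3\hS(\Sigma),\bch)$. For closed $\Sigma_g$, we mean by $F^3\hS(\Sigma_g)$ the image of $F^3\hS(\Sigma_{g,1})$.
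\end{cor}

\begin{proof}
Suppose $\partial\Sigma\neq\emptyset$. Since BP maps generate $\cI(\Sigma)$, Theorems \ref{thm:main} and \ref{thm:taylor} show that $\zeta=h\log(\Tay\circ Z)$ has the required properties.

For closed $\Sigma_g$ we may assume $g>1$. The map $\cI(\Sigma_{g,1})\to\cI(\Sigma_g)$ is onto. Its kernel is generated by the boundary twist and by BP maps whose two curves become isotopic in $\Sigma_g$ \cite[\S4.2]{FM}. Their images in $\hS(\Sigma_g)$ vanish, so $\zeta$ descends. The map $\cS(\Sigma_{g,1})\to\cS(\Sigma_g)$ is onto, so by (F3) the plain tests of $\Sigma_g$ extend to $\hS(\Sigma_g)$. The Taylor series of $\phi(Z(\psi))$ is $\sum_i\phi(\zeta(\psi)^i)/(i!\,h^i)$. Hence $\zeta(\psi)=0$ implies $Z(\psi)=1$, and so $\psi=1$.
\end{proof}

Theorem \ref{thm:taylor}, equation \eqref{eq:char} and Theorem \ref{thm:J} give the next statement. For a Heegaard embedding, it is \cite[Expectation 1.2]{T4}.

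\begin{cor}\label{cor:ohtsuki}
Let $M$ be the mapping cylinder of $\psi\in\cI(\Sigma_{g,1})$, and let $\iota:\Sigma_{g,1}\times I\to S^3$ be an embedding. Then $\kb{\iota(\exp(\zeta(\psi)/h))}$ is the Ohtsuki series of $M_\iota$.
\end{cor}

\begin{cor}\label{cor:inner}
For $g>1$, a mapping class of $\Sigma_{g,1}$ acts on $\hL(\Sigma_{g,1})$ by an inner automorphism if and only if it lies in $\cI(\Sigma_{g,1})$.
\end{cor}

\begin{proof}
One direction is in Theorem \ref{thm:main}. Suppose that $\psi$ acts as conjugation by a unit $w$. By Lemma \ref{lem:detect}, modulo $G^1$ we have $\Tay w\equiv h^{-k}a$ and $\Tay w^{-1}\equiv h^{-l}b$, with $a$ and $b$ exact of degrees $2k$ and $2l$. The exact element $ab$ is then congruent to $h^{k+l}$ modulo $F^{2k+2l+1}$, which forces $k=l=0$. So $\Tay w$ is a nonzero constant modulo $G^1$, and $\psi$ acts trivially on every $F^d/F^{d+1}$.

It therefore acts trivially on $O^2/O^3=S^2H_1$ and on $O^3/O^4=\wedge^3H_1\neq0$, where $H_1=H_1(\Sigma_{g,1};\Q)$. The first condition gives $\psi_*=\pm1$ on $H_1$, and the second excludes $-1$.
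\end{proof}

\end{document}
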